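\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\de}{\boldsymbol{\delta}}
\newcommand{\dt}{\tilde{\boldsymbol{\delta}}}
\newcommand{\tw}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\hA}{\hat{\mathcal{A}}_{\ell}}
\newcommand{\hB}{\hat{\mathcal{B}}_{\ell}}
\newcommand{\hF}{\hat{\mathcal{F}}_{\ell}}
\newcommand{\hk}{\hat{\kappa}_{\ell}}

\begin{document}

\title{Darboux-Crum transformations for the exceptional Askey-Wilson type
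polynomials from the undeformed case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Odake and Sasaki that the
Hamiltonians of the exceptional continuous Hahn, Wilson and Askey-Wilson
polynomials are Darboux-Crum partners of those of the original polynomials.
The theorem for a deforming polynomial of degree $\ell$ is deduced from its
own trivial case $\ell=0$, taken at twisted parameters. No hypergeometric
series is manipulated, and no identity between the diagonal terms of the
Hamiltonians has to be verified. The explicit forms of the exceptional
polynomials, their shape invariance, orthogonality and completeness are
derived as consequences.
\end{abstract}

\section{Introduction}

In 2009 Odake and Sasaki \cite{os17} deformed the discrete quantum mechanical
systems of the Wilson and Askey-Wilson polynomials by means of a polynomial
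$\xi_\ell$ of degree $\ell$, and found infinitely many families of
{\em exceptional orthogonal polynomials}. In \cite{os20} they added the
continuous Hahn case and explained the construction by a Darboux-Crum
transformation. Up to constants and a shift of parameters, the original and
the deformed Hamiltonians are the two products $\hA^\dagger\hA$ and
$\hA\hA^\dagger$ of a first order difference operator and its adjoint.
Their proof is an explicit calculation with the difference equation and two
contiguity relations for $\xi_\ell$. The contiguity relations are checked
separately on ${}_3F_2$, ${}_4F_3$ and ${}_4\phi_3$ series.

In this paper we prove the same theorem without these calculations. A three
term difference operator is determined by its two outer coefficients and its
action on one function. The outer coefficients of the operators in question
agree by inspection, so the theorem reduces to the evaluation of two first
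order operators on one function each. For $\ell=0$ both functions are
constant and the theorem is immediate. The main observation is that
{\em the case $\ell=0$, at twisted parameters, supplies the two evaluations
needed for every $\ell$}. About the original polynomials we need only the
difference equation and the leading coefficient, and the argument is common
to the three families.

Exceptional polynomials originate in the work of G\'omez-Ullate, Kamran and
Milson \cite{gkm}, and the counterpart of \cite{os20} for differential
operators is due to Sasaki, Tsujimoto and Zhedanov \cite{stz}. The work
closest to ours is the theory of multi-indexed polynomials \cite{os27,o19}.
In \cite{os27} one first verifies a rational identity between the diagonal
terms of the original and the twisted Hamiltonians. The diagonal term of the
deformed Hamiltonian is then obtained from the equation for its groundstate.
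This familiar device of the factorisation method is the one we use throughout.
To recover the Hamiltonian of \cite{os20} along that route, one must still
identify the groundstate by a contiguity relation. The contiguity relations
themselves are known. For the Askey-Wilson polynomials they go back to Kalnins
and Miller \cite{km}, together with the associated factorisation and
adjointness; see also \cite{gtvz}. Odake \cite{o23} gives them for the Askey
scheme, establishing the factorisation by an identity for diagonal terms and
the relations by a separate direct calculation. Our contribution is the proof,
in which neither the diagonal identity nor the contiguity relations are
inputs. Both come out of the comparison that proves the theorem.

Section two defines the original and the deformed systems, and
\S\,\ref{sec:prop} records some elementary properties of the factors of the
potential function. The theorem is stated and proved in \S\,\ref{sec:main},
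after two general remarks in \S\,\ref{sec:gen}. Its consequences occupy the
rest of section three. We close with some comments in section four.

\section{The original and deformed systems}

We keep the notation of \cite{os20}, with a few abbreviations. For a real
constant $\gamma$ and $p=-i\frac{d}{dx}$ put
\begin{equation}
  T\eqdef e^{\frac{\gamma}{2}p},\qquad
  f^{\pm}(x)\eqdef f(x\pm i\tfrac{\gamma}{2}),\qquad
  f^*(x)\eqdef\overline{f(\bar{x})}.
\end{equation}
Thus $Tf=f^-$ and $(f^\pm)^*=(f^*)^\mp$. Superscripts are applied from left
to right, and $f$ is called real if $f^*=f$. A potential function $U$ defines
the operators
\begin{equation}
  \cA[U]\eqdef i\bigl(T\sqrt{U^*}-T^{-1}\sqrt{U}\,\bigr),\qquad
  \cA[U]^\dagger\eqdef-i\bigl(\sqrt{U}\,T-\sqrt{U^*}\,T^{-1}\bigr).
\end{equation}
The branches of the square roots are specified in \S\,\ref{sec:gen}.

\subsection{The original systems}

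The data of the continuous Hahn (cH), Wilson (W) and Askey-Wilson (AW) systems
are listed below, with $z=e^{ix}$ and $0<q<1$:
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
  &\text{cH}&\text{W}&\text{AW}\\ \hline
  &\la=(a_1,a_2)&\la=(a_1,a_2,a_3,a_4)&q^{\la}=(a_1,a_2,a_3,a_4)\\
  (x_1,x_2)&(-\infty,\infty)&(0,\infty)&(0,\pi)\\
  \gamma,\ \kappa&1,\ 1&1,\ 1&\log q,\ q^{-1}\\
  \eta,\ \varphi&x,\ 1&x^2,\ 2x&\cos x,\ 2\sin x\\
  v_1(\la)&i(a_1+ix)&(a_1+ix)(a_2+ix)&z^{-1}(1-a_1z)(1-a_2z)\\
  v_2(\la)&i(a_2+ix)&(a_3+ix)(a_4+ix)&z^{-1}(1-a_3z)(1-a_4z)\\
  \sigma&2a_1+a_2+a_2^*&a_1+a_2+a_3+a_4&a_1a_2a_3a_4\\
  \cE_n(\la)&n(n+\sigma-1)&n(n+\sigma-1)&(q^{-n}-1)(1-\sigma q^{n-1})\\
  c_n(\la)&(n+\sigma-1)_n/n!&(-1)^n(n+\sigma-1)_n&2^n(\sigma q^{n-1};q)_n
\end{array}
\end{equation*}
We always assume
\begin{equation}
  \text{cH}:\ a_1\in\mathbb{R};\quad
  \text{W}:\ a_1,a_2\in\mathbb{R};\quad
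  \text{AW}:\ a_1,a_2>0;\quad
  \text{W,\,AW}:\ \{a_3^*,a_4^*\}=\{a_3,a_4\}.
  \label{adm}
\end{equation}
These conditions hold in the parameter ranges of \cite{os20}. They are
preserved by the shifts $\pm\de$, $\pm\dt$ and by the twist $\tw$, where
\begin{alignat}{4}
  \text{cH}:\ \ &&\de&=(\tfrac12,\tfrac12),&
  \dt&=(\tfrac12,-\tfrac12),&\tw(\la)&=(-\lambda_1,\lambda_2),\nonumber\\
  \text{W,\,AW}:\ \ &&\de&=(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\ \ &
  \dt&=(\tfrac12,\tfrac12,-\tfrac12,-\tfrac12),\ \ &
  \tw(\la)&=(-\lambda_1,-\lambda_2,\lambda_3,\lambda_4).
\end{alignat}
For AW the shifts multiply each $a_j$ by $q^{\pm1/2}$ and the twist inverts
$a_1$ and $a_2$. Note that {\em the shift $\dt$ does not change $\sigma$,
$\cE_n$ or $c_n$}.

The potential function and the Hamiltonian are
\begin{equation}
  V(\la)\eqdef-\frac{s(\la)}{\varphi\varphi^-},\quad
  s(\la)\eqdef\sqrt{\kappa}\,v_1(\la)v_2(\la),\quad
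  \cA(\la)\eqdef\cA[V(\la)],\quad
  \cH(\la)\eqdef\cA(\la)^\dagger\cA(\la).
\end{equation}
The groundstate is $\phi_0(\la)=\sqrt{\omega(\la)}$, with
\begin{equation}
  \omega(\la)\eqdef\left\{\begin{array}{ll}
  \prod_{j=1}^2\Gamma(a_j+ix)\Gamma(a_j^*-ix)&:\text{cH}\\[3pt]
  \bigl(\Gamma(2ix)\Gamma(-2ix)\bigr)^{-1}
  \prod_{j=1}^4\Gamma(a_j+ix)\Gamma(a_j-ix)&:\text{W}\\[3pt]
  (z^2,z^{-2};q)_\infty\prod_{j=1}^4(a_jz,a_jz^{-1};q)_\infty^{-1}&:\text{AW}
  \end{array}\right..
\end{equation}
All the square root free first order operators of this paper have the form
\begin{equation}
  \cD[\alpha]\eqdef\frac{-i}{\varphi}\bigl(\alpha T-\alpha^*T^{-1}\bigr)
\end{equation}
with a meromorphic function $\alpha$. The forward and backward shift operators
and their product are
\begin{equation}
  \cF\eqdef\cD[-1],\quad\cB(\la)\eqdef\cD[-s(\la)],\quad
  \tH(\la)\eqdef\cB(\la)\cF=V(T^2-1)+V^*(T^{-2}-1).
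\end{equation}

Let $P_n(\la)$ be $p_n(\eta;a_1,a_2,a_1^*,a_2^*)$, $W_n(\eta;a_1,a_2,a_3,a_4)$
or $p_n(\eta;a_1,a_2,a_3,a_4|q)$, regarded as a function of $x$. We quote the
following classical facts from \cite[\S\S\,9.1, 9.4, 14.1]{kls}. The
polynomial $P_n(\la)$ is real and depends continuously on the parameters, and
\begin{equation}
  \tH(\la)P_n(\la)=\cE_n(\la)P_n(\la),\qquad
  P_n(\la)=c_n(\la)\eta^n+\text{lower order terms}.
  \label{class}
\end{equation}
Nothing else about $P_n$ enters the proof of the theorem. For its consequences
we also use the shift relations ($n\geq1$)
\begin{equation}
  \cF P_n(\la)=f_n(\la)P_{n-1}(\la+\de),\qquad
  \cB(\la)P_{n-1}(\la+\de)=b_{n-1}P_n(\la),
  \label{shift}
\end{equation}
where $b_{n-1}=n,\,-1,\,q^{-n/2}$ for cH, W, AW and $f_n=\cE_n/b_{n-1}$.
Finally, in the range
\begin{equation}
  \text{cH,\,W}:\ \text{Re}\,a_j>0,\qquad\text{AW}:\ |a_j|<1,
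  \label{range}
\end{equation}
one has $\int_{x_1}^{x_2}\omega(\la)P_n(\la)P_m(\la)\,dx=h_n(\la)\delta_{nm}$
with $h_n(\la)>0$.

\subsection{The deformed systems}

For $\ell=0,1,2,\ldots$ the deforming polynomial is
$\xi_\ell(\la)\eqdef P_\ell\bigl(\tw(\la+(\ell-1)\de)\bigr)$. As the
definitions below require, the deforming polynomials that occur are assumed
not to vanish identically. We write
\begin{equation}
  \bmu\eqdef\la+\ell\de,\quad
  \xi\eqdef\xi_\ell(\la),\quad\zeta\eqdef\xi_\ell(\la+\de),\quad
  u\eqdef v_1(\bmu),\quad w\eqdef v_2(\bmu-\de).
\end{equation}
The deformed system is given by
\begin{gather}
  V_\ell\eqdef V(\bmu)\frac{\xi^+\zeta^{--}}{\xi^-\zeta},\quad
  \cA_\ell\eqdef\cA[V_\ell],\quad
  \cH_\ell\eqdef\cA_\ell^\dagger\cA_\ell,\quad
  \psi_\ell\eqdef\frac{\phi_0(\bmu)}{\sqrt{\xi^+\xi^-}},\\
  \cF_\ell\eqdef\cD[-\zeta^+/\xi],\quad
  \cB_\ell\eqdef\cD[-s(\bmu)\xi^+/\zeta],\quad
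  \tH_\ell\eqdef\cB_\ell\cF_\ell.
\end{gather}
Here and below, a quantity with subscript $\ell$ is taken at $\la$ unless
another argument is shown. For $\ell=0$ we have $\xi=\zeta=1$ and recover the
original system. Clearly $\cF1=0$ and $\cF_\ell\zeta=0$.

The intertwining operators are defined by
\begin{equation}
  \hat{V}_\ell\eqdef V\bigl(\tw(\bmu-\de)\bigr)\frac{\xi^{--}}{\xi},\quad
  \hA\eqdef\cA[\hat{V}_\ell],\quad
  \hF\eqdef\cD[u\xi^+],\quad\hB\eqdef\cD[w/\xi],
\end{equation}
and they come with the constants
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
  &\text{cH}&\text{W}&\text{AW}\\ \hline
  \hat{f}_{\ell,n}(\la)&2a_1+n&a_1+a_2+n&-q^{(\ell-n)/2}(1-a_1a_2q^n)\\
  \hat{b}_{\ell,n}(\la)&a_2+a_2^*+n+2\ell-1&a_3+a_4+n+2\ell-1&
  -q^{-(\ell+n)/2}(1-a_3a_4q^{n+2\ell-1})\\
  \hk(\la)&1&1&(a_1a_2q^\ell)^{-1}
\end{array}
\end{equation*}
For $\ell\geq1$ and in the range \eqref{range} we have
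$\hat{f}_{\ell,n}\hat{b}_{\ell,n}>0$. We shall see in section three that the
exceptional polynomials are then given by
\begin{equation}
  P_{\ell,n}\eqdef\frac{\hF P_n(\bmu+\dt)}{\hat{f}_{\ell,n}}
  =\frac{-i}{\hat{f}_{\ell,n}\,\varphi}
  \Bigl(u\,\xi^+P_n(\bmu+\dt)^--u^*\xi^-P_n(\bmu+\dt)^+\Bigr).
  \label{Pln}
\end{equation}

\subsection{Properties of the factors $u$ and $w$}
\label{sec:prop}

We collect here what has to be read off from the tables. None of it involves
the polynomials $P_n$. Since $v_j(\bmu)^-=\sqrt{\kappa}\,v_j(\bmu+\de)$, we
have
\begin{equation}
  uw^-=s(\bmu),\qquad wu^-=s(\bmu+\dt).
  \label{uw}
\end{equation}
At the twisted parameters $\bnu\eqdef\tw(\bmu)$ we have
$\tw(\bmu-\de)=\bnu+\dt$ and
\begin{equation}
  v_1(\bnu)=\hk u^*,\quad v_2(\bnu-\de)=w,\quad
  \hat{f}_{0,\ell}(\bnu)=-\hk\hat{f}_{\ell,0},\quad
  \hat{b}_{0,\ell}(\bnu)=\hat{b}_{\ell,0}.
  \label{twist}
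\end{equation}

Next, $\cD[u]$ and $\cD[w]$ map polynomials in $\eta$ to polynomials in
$\eta$, and
\begin{equation}
  \cD[u]\eta^n=\hat{f}_{0,n}(\bmu)\eta^n+\cdots,\qquad
  \cD[w]\eta^n=\hat{b}_{0,n}(\bmu)\eta^n+\cdots,
  \label{lead}
\end{equation}
where the dots stand for terms of lower degree. Polynomiality is obvious for
cH. For W and AW we have $u^*(x)=u(-x)$, so that
$\cD[u]P=-i\bigl(R(x)-R(-x)\bigr)/\varphi$ with $R=uP^-$. An odd polynomial,
or an odd trigonometric polynomial, is $\varphi$ times a polynomial in $\eta$.
Writing $a_j$ for the parameters of $\bmu$ for the moment, the leading term
for $P=\eta^n$ is found from
\begin{align*}
  \text{cH}:\quad&(a_1+ix)(x-\tfrac{i}{2})^n+(a_1-ix)(x+\tfrac{i}{2})^n
  =(2a_1+n)x^n+\cdots,\\
  \text{W}:\quad&R=-x^{2n+2}+i(a_1+a_2+n)x^{2n+1}+\cdots,\\
  \text{AW}:\quad&-i/\varphi\sim z^{-1},\quad u\sim a_1a_2z,\quad u^*\sim z,
  \quad T^{\pm1}\eta^n\sim q^{\pm n/2}\eta^n\quad(z\to\infty).
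\end{align*}
The same lines, with the parameters of $w$, give the second formula.

Lastly, the weight function satisfies
\begin{equation}
  \frac{\omega(\bmu+\de)}{w\,\varphi}
  =\frac{w^*\omega(\bmu+\dt)}{\varphi}
  =-\Bigl(\frac{u\,\omega(\bmu)}{\varphi}\Bigr)^{+}.
  \label{pearson}
\end{equation}
This follows by applying $\Gamma(t+1)=t\,\Gamma(t)$ or
$(t;q)_\infty=(1-t)(qt;q)_\infty$ to each factor. The parameter independent
part of $\omega/\varphi$ is the entire function $1$, $\pi^{-1}\sinh2\pi x$ or
$(z^2,z^{-2};q)_\infty/\varphi$, and the shift $+$ multiplies it by $1$, $-1$
or $-q^{-1/2}z^2$, respectively.

\section{Intertwining relations}

\subsection{General setting}
\label{sec:gen}

A product of two first order operators has three terms,
\begin{equation}
  \cD[\beta]\cD[\alpha]
  =-\frac{\beta\alpha^-}{\varphi\varphi^-}\,T^2+(\text{a function})
  -\frac{(\beta\alpha^-)^*}{\varphi\varphi^+}\,T^{-2}.
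\end{equation}
We call $\beta\alpha^-$ its {\em symbol}. Two products with the same symbol
differ by a multiplication operator, which can be found by applying them to
any one function. This gives the following rule.

\medskip\noindent
{\bf Comparison rule.} {\em If two such products $X$ and $Y$ have the same
symbol, and $(X-Y)y=cy$ for a constant $c$ and one meromorphic function
$y\not\equiv0$, then $X=Y+c$.}
\medskip

The second remark is the usual removal of the square roots by a similarity
transformation. Let $g$ and $h$ be real functions whose squares are
meromorphic and satisfy
\begin{equation}
  g^2\beta/\varphi=-\bigl(h^2\alpha^*/\varphi\bigr)^-.
  \label{adj}
\end{equation}
Put $r=g\beta/(\varphi h^-)$. Then \eqref{adj} gives
$r^2=U\eqdef-\beta\alpha^{*-}/(\varphi\varphi^-)$ and
$r^+=-h\alpha^*/(\varphi g^+)$. Hence, with $\sqrt{U}=r$ and $\sqrt{U^*}=r^*$,
\begin{equation}
  \cA[U]=h\,\cD[\alpha]\,g^{-1},\qquad
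  \cA[U]^\dagger=g\,\cD[\beta]\,h^{-1}.
\end{equation}
We apply this to the pairs $(\cD[\alpha],\cD[\beta])=(\cF_\ell,\cB_\ell)$ and
$(\sqrt{\hk}\,\hF,\sqrt{\hk}\,\hB)$, with
$(g,h)=(\psi_\ell,\psi_\ell(\la+\de))$ and $(\phi_0(\bmu+\dt),\psi_\ell)$,
respectively. The factors $\xi$ and $\zeta$ cancel in \eqref{adj}, and what
remains is \eqref{pearson} or its $*$-conjugate. For the first pair
$U=V_\ell$. For the second pair $U=\hat{V}_\ell$, because
$s(\bnu+\dt)=\hk wu^{*-}$ by \eqref{uw} and \eqref{twist}. Therefore
\begin{alignat}{2}
  \cA_\ell&=\psi_\ell(\la+\de)\,\cF_\ell\,\psi_\ell^{-1},&\qquad
  \cA_\ell^\dagger&=\psi_\ell\,\cB_\ell\,\psi_\ell(\la+\de)^{-1},
  \label{sim1}\\
  \hA&=\sqrt{\hk}\,\psi_\ell\,\hF\,\phi_0(\bmu+\dt)^{-1},&\qquad
  \hA^\dagger&=\sqrt{\hk}\,\phi_0(\bmu+\dt)\,\hB\,\psi_\ell^{-1}.
  \label{sim2}
\end{alignat}
The case $\ell=0$ of \eqref{sim1} covers the original system. These formulas
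fix the branches of all the square roots in terms of those of $\phi_0$ and
$\psi_\ell$, in the same way as in \cite{os20}. The diagonal terms of the
Hamiltonians and the squares of their outer coefficients are single valued,
and do not depend on this choice.

\subsection{Intertwining the original and the deformed Hamiltonians}
\label{sec:main}

The main theorem of \cite{os20} is the following.

\medskip\noindent
{\bf Theorem.} {\em For the three families, every $\ell\geq0$ and all
parameters satisfying \eqref{adm},}
\begin{align}
  \hA(\la)^\dagger\hA(\la)&=\hk(\la)\bigl(\cH(\la+\ell\de+\dt)
  +\hat{f}_{\ell,0}(\la)\hat{b}_{\ell,0}(\la)\bigr),
  \label{main+}\\
  \hA(\la)\hA(\la)^\dagger&=\hk(\la)\bigl(\cH_\ell(\la)
  +\hat{f}_{\ell,0}(\la)\hat{b}_{\ell,0}(\la)\bigr).
  \label{main-}
\end{align}

By \eqref{sim1} and \eqref{sim2} these are equivalent to
\begin{equation}
  \hB\hF=\tH(\bmu+\dt)+\hat{f}_{\ell,0}\hat{b}_{\ell,0},\qquad
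  \hF\hB=\tH_\ell+\hat{f}_{\ell,0}\hat{b}_{\ell,0},
  \label{main}
\end{equation}
which we prove in three steps.

\paragraph{(i) Reduction to two evaluations.}
We claim that \eqref{main} follows from
\begin{equation}
  \hF1=\hat{f}_{\ell,0}\,\zeta,\qquad\hB\zeta=\hat{b}_{\ell,0}.
  \label{seed}
\end{equation}
By \eqref{uw}, the symbol of $\hB\hF$ is $(w/\xi)\,u^-\xi=s(\bmu+\dt)$, which
is that of $\tH(\bmu+\dt)$. The symbol of $\hF\hB$ is
$u\xi^+w^-/\xi^-=s(\bmu)\xi^+/\xi^-$, which is that of $\tH_\ell$. Now
$\tH(\bmu+\dt)1=0$ and $\tH_\ell\zeta=0$, whereas \eqref{seed} gives
$\hB\hF1=\hat{f}_{\ell,0}\hat{b}_{\ell,0}$ and
$\hF\hB\zeta=\hat{f}_{\ell,0}\hat{b}_{\ell,0}\,\zeta$. The comparison rule
with $y=1$ and with $y=\zeta$ yields \eqref{main}.

\paragraph{(ii) The undeformed case.}
For $\ell=0$ the two operators are $\cD[u]$ and $\cD[w]$, and \eqref{seed} is
just \eqref{lead} with $n=0$. So \eqref{main} holds for $\ell=0$ and all
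parameters. By associativity it implies
\begin{equation*}
  \tH(\bmu)\,\cD[u]=\cD[u]\,\tH(\bmu+\dt),\qquad
  \tH(\bmu+\dt)\,\cD[w]=\cD[w]\,\tH(\bmu).
\end{equation*}
Hence $\cD[u]P_n(\bmu+\dt)$ is a polynomial eigenfunction of $\tH(\bmu)$ with
eigenvalue $\cE_n$, and $\cD[w]P_n(\bmu)$ is one of $\tH(\bmu+\dt)$. Suppose
that $\sigma\notin\mathbb{Z}$ for cH and W, or $\sigma\notin q^{\mathbb{Z}}$
for AW. Then all $c_k$ are non-zero and the $\cE_k$ are distinct, so such an
eigenfunction is a multiple of $P_n$. Since $c_n(\bmu+\dt)=c_n(\bmu)$, the
multiples are read off from \eqref{lead}:
\begin{equation}
  \cD[u]P_n(\bmu+\dt)=\hat{f}_{0,n}(\bmu)P_n(\bmu),\qquad
  \cD[w]P_n(\bmu)=\hat{b}_{0,n}(\bmu)P_n(\bmu+\dt).
  \label{contig}
\end{equation}
By continuity in $a_1$, these hold for all $\bmu$ satisfying \eqref{adm}.

\paragraph{(iii) Twisting.}
Let $\ell$ be arbitrary and $\bnu=\tw(\bmu)$. By definition
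$\xi=P_\ell(\bnu+\dt)$ and $\zeta=P_\ell(\bnu)$. Take \eqref{contig} at the
parameters $\bnu$, with $n=\ell$. By \eqref{twist} it reads
\begin{equation*}
  \cD[u^*]\xi=-\hat{f}_{\ell,0}\,\zeta,\qquad
  \cD[w]\zeta=\hat{b}_{\ell,0}\,\xi.
\end{equation*}
Since $\hF1=-i(u\xi^+-u^*\xi^-)/\varphi=-\cD[u^*]\xi$ and
$\hB=\xi^{-1}\cD[w]$, this is \eqref{seed}. The theorem is proved.
\hfill$\square$

\bigskip
From \eqref{main} we obtain at once
\begin{equation}
  \tH_\ell\,\hF=\hF\,\tH(\bmu+\dt),\qquad
  \hB\,\tH_\ell=\tH(\bmu+\dt)\,\hB.
  \label{inter}
\end{equation}
For the statements on eigenfunctions we assume $\ell\geq1$ and \eqref{range}.
The tables give
$\cE_n(\bmu)+\hat{f}_{\ell,0}\hat{b}_{\ell,0}=\hat{f}_{\ell,n}\hat{b}_{\ell,n}$.
So \eqref{main}, \eqref{seed} and \eqref{inter} show that the functions
\eqref{Pln} satisfy
\begin{equation}
  \tH_\ell P_{\ell,n}=\cE_n(\bmu)P_{\ell,n},\qquad
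  \hB P_{\ell,n}=\hat{b}_{\ell,n}P_n(\bmu+\dt),\qquad
  P_{\ell,0}=\xi_\ell(\la+\de).
  \label{eigen}
\end{equation}
In particular $P_{\ell,n}\not\equiv0$. Thus
$\phi_{\ell,n}\eqdef\psi_\ell P_{\ell,n}$ solves
$\cH_\ell\phi_{\ell,n}=\cE_n(\bmu)\phi_{\ell,n}$, and $\hA$ and $\hA^\dagger$
exchange it with $\phi_0(\bmu+\dt)P_n(\bmu+\dt)$ up to non-zero factors.

The argument of \S\,\ref{sec:prop}, with $u\xi^+$ in place of $u$, shows that
$P_{\ell,n}$ is a polynomial in $\eta$. Its degree is found from
\begin{equation}
  \hF=\xi^+\xi^-\circ\cD[u]\circ\xi^{-1}.
  \label{Fconj}
\end{equation}
The calculation of the leading term in \eqref{lead} applies also to the
rational function $P_n/\xi$, and
$\hat{f}_{0,n-\ell}(\bmu)=\hat{f}_{\ell,n}\neq0$. Hence $P_{\ell,n}$ has
degree $\ell+n$ when $\xi$ has degree $\ell$.

\subsection{Other intertwining relations and shape invariance}

In this subsection $\cB$ stands for $\cB(\bmu+\dt)$, and a prime indicates the
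replacement of $\la$ by $\la+\de$. Thus
$\sqrt{\kappa}\,\hF'=\cD[u^-\zeta^+]$. We have
\begin{equation}
  \cF_\ell\,\hF=\sqrt{\kappa}\,\hF'\,\cF,\qquad
  \hF\,\cB=\sqrt{\kappa}\,\cB_\ell\,\hF'.
  \label{other}
\end{equation}
Both sides of the first relation have the symbol $-u^-\zeta^+$ and annihilate
$1$, so the comparison rule applies. Together with \eqref{inter} this gives
$\hF\cB\cF=\cB_\ell\cF_\ell\hF=\sqrt{\kappa}\,\cB_\ell\hF'\cF$. A non-zero
difference operator can be cancelled on the right, as one sees from the
coefficient of the highest power of $T$. The second relation follows. Since
$\hk'=\kappa\hk$, the similarity transformations turn \eqref{other} into
\begin{equation}
  \cA_\ell\,\hA=\hA'\,\cA(\bmu+\dt),\qquad
  \hA\,\cA(\bmu+\dt)^\dagger=\cA_\ell^\dagger\,\hA'.
\end{equation}

The shape invariance of the original system,
$\cF\cB(\la)=\kappa\tH(\la+\de)+\cE_1(\la)$, is one more instance of the rule.
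The symbols agree because $s(\la)^-=\kappa s(\la+\de)$, and
$\cF\cB(\la)1=\cE_1(\la)$ by \eqref{shift}. Then \eqref{other} and
\eqref{inter} give
\begin{equation*}
  \cF_\ell\cB_\ell\,\hF'=\hF'\,\cF\cB
  =\hF'\bigl(\kappa\tH(\bmu+\de+\dt)+\cE_1(\bmu)\bigr)
  =\bigl(\kappa\tH_\ell'+\cE_1(\bmu)\bigr)\hF'.
\end{equation*}
Cancelling $\hF'$, we obtain the shape invariance of the deformed system,
\begin{equation}
  \cA_\ell(\la)\cA_\ell(\la)^\dagger
  =\kappa\,\cA_\ell(\la+\de)^\dagger\cA_\ell(\la+\de)+\cE_1(\la+\ell\de).
\end{equation}

Now apply the two relations \eqref{other} to $P_n(\bmu+\dt)$ and
$P_{n-1}(\bmu+\de+\dt)$, respectively. With \eqref{shift} and
$\hat{f}_{\ell,n}=\sqrt{\kappa}\,\hat{f}_{\ell,n-1}'$ we find
\begin{equation}
  \cF_\ell P_{\ell,n}=f_n(\bmu)P_{\ell,n-1}',\qquad
  \cB_\ell P_{\ell,n-1}'=b_{n-1}P_{\ell,n}.
\end{equation}
The second relation and $P_{\ell,0}=\xi_\ell(\la+\de)$ determine all the
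$P_{\ell,n}$ recursively. This is the Rodrigues type construction of
\cite{os17}, so \eqref{Pln} gives the exceptional polynomials in their
original normalisation.

\subsection{Orthogonality and completeness}
\label{sec:orth}

Besides $\ell\geq1$ and \eqref{range}, we now assume, as in \cite{os17,os20},
that $\xi$ has no zero in $x_1\leq\text{Re}\,x\leq x_2$,
$|\text{Im}\,x|\leq\frac12|\gamma|$. By evenness (W, AW) and periodicity (AW),
it then has no zero in the whole strip $|\text{Im}\,x|\leq\frac12|\gamma|$.
For real polynomials $P$ and $Q$ in $\eta$ we claim that
\begin{equation}
  \int_{x_1}^{x_2}\psi_\ell^2\,Q\,(\hF P)\,dx
  =\int_{x_1}^{x_2}\omega(\bmu+\dt)\,P\,(\hB Q)\,dx.
  \label{parts}
\end{equation}
Put $G=-i\bigl(u\,\omega(\bmu)/\varphi\bigr)\,Q\,(P/\xi)^-$. The left
integrand is $G+G^*$ by \eqref{Fconj}, and the right one is $G^++(G^+)^*$ by
\eqref{pearson}. For W and AW both are even, so we may integrate over
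$\mathbb{R}$ or $[-\pi,\pi]$ instead. Between the lines $\text{Im}\,x=0$ and
$\text{Im}\,x=\frac{\gamma}{2}$, boundaries included, $G$ is holomorphic.
Indeed $\xi^-$ does not vanish there. Moreover, since $\ell\geq1$, each
parameter dependent factor $\Gamma(t)$ of $\omega(\bmu)$ has
$\text{Re}\,t>0$ there, and each factor $(t;q)_\infty^{-1}$ has $|t|<1$.
The function $G$ is $2\pi$-periodic for AW, and decays exponentially for cH
and W by Stirling's formula. By Cauchy's theorem $G$ and $G^+$ have the same
integral, which proves \eqref{parts}.

Taking $P=P_n(\bmu+\dt)$ and $Q=P_{\ell,m}$, and using \eqref{eigen}, we
obtain
\begin{gather}
  \int_{x_1}^{x_2}\psi_\ell^2\,P_{\ell,n}P_{\ell,m}\,dx
  =h_{\ell,n}\delta_{nm},\\
  h_{\ell,n}=\frac{\hat{b}_{\ell,n}}{\hat{f}_{\ell,n}}\,h_n(\bmu+\dt)
  =\frac{\hat{b}_{\ell,n}}{\hat{f}_{\ell,n}}\,
  \frac{\hat{f}_{0,n}(\bmu)}{\hat{b}_{0,n}(\bmu)}\,h_n(\bmu).
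\end{gather}
The last equality comes from the same contour shift with $\xi$ replaced by $1$
and $Q=P_n(\bmu)$, together with \eqref{contig}.

For completeness we follow an idea of \cite{gkm} and find all the multiples of
a fixed polynomial in the span of the $P_{\ell,n}$. By \eqref{Fconj} we have
$\hF(\xi Q)=\xi^+\xi^-\cD[u]Q$. By \eqref{lead}, $\cD[u]$ is a bijection of
$\mathbb{C}[\eta]$, because all $\hat{f}_{0,n}(\bmu)$ with $n\geq0$ are
non-zero. Hence the span of the $\phi_{\ell,n}$ contains
$\rho\,\mathbb{C}[\eta]$, where $\rho=\phi_0(\bmu)|\xi^+|$ is positive on
$(x_1,x_2)$. Let $y\in L^2(x_1,x_2)$ be orthogonal to this space. For AW all
the cosine coefficients of $\rho y$ vanish. For cH and W the Fourier transform
of $\rho y$, extended evenly in the W case, is holomorphic near the real axis
because $\rho$ decays exponentially, and all its derivatives vanish at the
origin. In each case $y=0$.

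The $\phi_{\ell,n}$ therefore form an orthogonal basis of $L^2(x_1,x_2)$. On
their span $\cH_\ell$ is essentially self-adjoint, and its spectrum consists
of the simple eigenvalues $\cE_n(\bmu)$. So $\cH_\ell(\la)$ and
$\cH(\bmu+\dt)$ are exactly iso-spectral.

\section{Summary and Comments}

We have derived the intertwining relations \eqref{main+}--\eqref{main-} of
Odake and Sasaki by using one comparison twice, first with the deforming
polynomial $1$ and then with $\xi_\ell$. The first use produces the input of
the second, because the twist turns the shift $\de$, which relates
$\xi_\ell(\la)$ to $\xi_\ell(\la+\de)$, into the shift $-\dt$ of the
undeformed transformation.

The identities that earlier proofs verify at the outset appear here as
by-products. The contiguity relations of \cite{km,o23} are \eqref{contig}, and
those used in \cite{os20} are their twisted form. The rational identities for
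the diagonal terms in \cite{os27,o23} are the diagonal part of \eqref{main} at
$\ell=0$.

The theorem and the shape invariance are algebraic. They need neither the
inequalities on the parameters imposed in \cite{os20} nor, for cH, the
evenness of $\ell$. The condition on the zeros of $\xi_\ell$, which forces
$\ell$ to be even for cH when $\xi_\ell$ has degree $\ell$, is used only in
\S\,\ref{sec:orth}. It is a hypothesis here, as it is in \cite{os17,os20}, and
we have not tried to describe the parameters for which it holds.

\end{document}
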